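\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{transfer}[theorem]{The Transfer Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bV}{{\mathbf V}}
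\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\rest}{{\restriction}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Ultrapowers which remember a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Forcing, ultraproducts of Banach spaces, spaces of continuous
functions, bigness notions, definability}

\begin{document}

\begin{abstract}
It is consistent that, for some ultrafilter $U$ on $\omega$, every bounded
operator from an ultraproduct of $c_0$--sums of separable Banach spaces to an
ultraproduct of separable spaces is given by a sequence of maps on all but
very few of the summands. For this $U$ and compact metric $K,L$, the
ultrapowers $C(K)_U$ and $C(L)_U$ are linearly isomorphic only if $C(K)$ and
$C(L)$ are, and $(\ell_\infty^n)_U$ contains no copy of its square.
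\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Every infinite dimensional $C(K)$ space has an ultrapower isomorphic to an
ultrapower of $c_0$. This goes back to the work of Henson and Moore
\cite{He,HM}; see \cite{ACCGM} for a proof. The ultrafilters come from the
Keisler--Shelah theorem and may live on large sets. Under the Continuum
Hypothesis, ultraproducts over $\omega$ of separable spaces are saturated,
and one obtains the following two principles.
\begin{description}
\item[(Lin 1)] For every non-principal ultrafilter $U$ on $\omega$ and all
infinite compact metric spaces $K,L$, the Banach spaces $C(K)_U$ and $C(L)_U$
are isomorphic.
\item[(Lin 2)] For every non-principal ultrafilter $U$ on $\omega$, all the
spaces $(\ell_\infty^{k_n})_U$ with $\lim_U k_n=\infty$ are isomorphic.
\end{description}

For isomorphisms in the sense of model theory, which for Banach spaces are
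the isometries, much is known about the role of CH. When it fails, an
unstable separable metric structure has non-isomorphic ultrapowers over
$\omega$ (Farah, Hart and Sherman \cite{FHS}), and in fact $2^{\mathfrak c}$
of them (Farah and Shelah \cite{FS}). Golshani and Shelah \cite{GS} proved
that Keisler's isomorphism theorem for structures of size $\mathfrak c$
implies CH. Closest to our subject are Shelah's results on a single
ultrafilter \cite{Sh1,Sh2,Sh3}, such as the following.

\begin{theorem}[Shelah \cite{Sh3}]
Consistently, for some non-principal ultrafilter $U$ on $\omega$, all
isomorphisms between $U$--ultraproducts of countable structures which satisfy
the theory of the random bipartite graph are ultraproducts of isomorphisms.
\end{theorem}

These theorems concern maps which preserve some relation exactly. A linear
isomorphism preserves the norm only up to a constant, and it may identify
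spaces with different theories, as $c_0$ and $C[0,1]$ show. So they leave the
following questions, which to our knowledge have remained open.

\begin{problem}\label{P1}
Are (Lin 1) and (Lin 2) theorems of ZFC? If not, how much of the isomorphism
type of $C(K)$ can be read off from that of $C(K)_U$?
\end{problem}

\begin{problem}\label{P2}
For which separable $X,Y$ must $X_U$ embed in $Y_U$, whatever the universe of
set theory and the non-principal ultrafilter $U$ on $\omega$?
\end{problem}

We solve Problem \ref{P1}, and we solve Problem \ref{P2} for the spaces $X$
which contain the sums $\ell_\infty^n(X)$ uniformly. Both solutions come from
a theorem on arbitrary operators.

\begin{theorem}\label{main}
Every model of GCH has a forcing extension with a non-principal ultrafilter
$U$ on $\omega$ such that:
\begin{enumerate}
\item[$(*)$] \underline{if} $X_{n,a}$ and $Y_n$ (for $n,a<\omega$) are
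separable Banach spaces, possibly zero, $\lim_U h_n=\infty$, and
\[T:\Big(\big(\textstyle\bigoplus_{a<\omega}X_{n,a}\big)_{c_0}\Big)_U
\longrightarrow (Y_n)_U\]
is a bounded operator,

\noindent\underline{then} there are sets $B_n\subseteq\omega$ with
$|B_n|\le h_n$ and uniformly bounded maps $\Phi_{n,a}:\Ball(X_{n,a})\to Y_n$
such that
\[T\big((v_n)_U\big)=\big(\Phi_{n,a_n}(v_n)\big)_U\]
whenever $a_n\in\omega\setminus B_n$ and $v_n\in\Ball(X_{n,a_n})$ for all
$n$.
\end{enumerate}
\end{theorem}

The maps $\Phi_{n,a}$ cannot always be chosen linear (see \ref{final}), and
this leads to the following notion. A map $\Phi:\Ball(X)\to Y$ is a
{\em $(C,\varepsilon)$--embedding} if, for $v,v'\in\Ball(X)$ and
$|\lambda|+|\lambda'|\le1$,
\[\|v\|-\varepsilon\le\|\Phi(v)\|\le C\|v\|+\varepsilon,\qquad
\|\Phi(\lambda v+\lambda'v')-\lambda\Phi(v)-\lambda'\Phi(v')\|
\le\varepsilon .\]
We say that $X$ {\em almost embeds} in $Y$ if, for some $C$, there is a
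$(C,\varepsilon)$--embedding for every $\varepsilon>0$.

\begin{theorem}\label{appl}
Let $U$ satisfy $(*)$.
\begin{enumerate}
\item Let $K,L$ be infinite compact metric spaces. Then $C(K)_U$ is
isomorphic to $C(L)_U$ if and only if $C(K)$ is isomorphic to $C(L)$, and
$C(K)_U$ embeds in $C(L)_U$ if and only if $C(K)$ embeds in $C(L)$.
\item If $\lim_Uk_n=\infty$ and $(\ell_\infty^{k_n})_U$ embeds in
$(\ell_\infty^{m_n})_U$, then $\lim_U k_n/m_n\le1$. In particular,
$(\ell_\infty^n)_U$ contains no copy of its square.
\item The space $(c_0)_U$ embeds in no $U$--ultraproduct of finite
dimensional spaces. If the operator norm ultraproduct of matrix algebras
$(M_{k_n})_U$ embeds in $(M_{m_n})_U$ as a Banach space, then
$\lim_Uk_n/m_n<\infty$.
\item Let $X,Y$ be separable, and suppose that the spaces $\ell_\infty^n(X)$
embed in $X$ with uniformly bounded distortion. Then the following are
equivalent: $X_U$ embeds in $Y_U$; $X$ almost embeds in $Y$; $X_W$ embeds in
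$Y_W$ for every non-principal ultrafilter $W$ on $\omega$.
\end{enumerate}
\end{theorem}

The forcing we use is that of Shelah \cite{Sh3}, following \cite{Sh1,Sh2}: a
name for $U$ is added by approximations, and then $\aleph_3$ Cohen reals are
added. Lemma \ref{transport} is a form of the main lemma of
\cite[\S3]{Sh3}, and the passage from invariance to definability through
saturation also occurs there. We need these tools in a different form, and we
prove all that we use.

The new ingredients are the bigness notion of \S1, which is a bounded
relative of density in a tree (compare \cite{Sh2}), and the argument of \S4.
The obstacle is that the distances from a generic vector of signs to the unit
vectors $e_a$ all lie between $1$ and $2$, so an operator need not retain the
information which they carry. We recover an operator from averages instead.
If $z_1,\dots,z_N$ are disjointly supported vectors of norm at most $1$, then
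the mean of the vectors $T(v+z_k)$ is within $\|T\|/N$ of $Tv$. Our big sets
are rich enough to contain such configurations around almost any $v$. Playing
many disjoint vectors against the norm of an operator is a familiar device in
the study of $\ell_\infty/c_0$; see \cite{DR,BK}.

\begin{notation}
\begin{enumerate}
\item Banach spaces are real, $\Ball(X)$ is the closed unit ball, and
``embeds'' means ``is isomorphic to a subspace of''. A summand of a
$c_0$--sum is regarded as a subspace of the sum.
\item $\HF$ is the set of hereditarily finite sets, and
$\Seq=\omega^{<\omega}\subseteq\HF$. We write $|s|$ for the length of
$s\in\Seq$, and $[s,\ell]=\{x\in\Seq:s\subseteq x,\ |x|\le\ell\}$.
\item For $x\in\HF^\omega$ and $Z\in\cP(\HF)^\omega$ let
$\tv{x\in Z}=\{n:x(n)\in Z_n\}$. We identify $Z$ with
$\{(n,h):h\in Z_n\}\subseteq\HF$, so Boolean operations on such sequences are
coordinatewise.
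\item In forcing, $q\le r$ means that $r$ is stronger than $q$. Names carry a
dot, which we drop when arguing inside a generic extension.
\end{enumerate}
\end{notation}

\section{A bigness notion}

\begin{definition}
\begin{enumerate}
\item A {\em ladder of length $m$} is a tuple $\bl=(t,\ell_0,\dots,\ell_m)$
with $t\in\Seq$ and $|t|=\ell_0<\dots<\ell_m$. We call $t$ its {\em stem}.
\item A set $S\subseteq\Seq$ is {\em dense along $\bl$} if
$S\cap[s,\ell_{i+1}]\ne\emptyset$ whenever $i<m$, $t\subseteq s$ and
$|s|=\ell_i$.
\item $\nor(S)\le\infty$ is the supremum of the lengths of the ladders along
which $S$ is dense.
\end{enumerate}
\end{definition}

The function $\nor$ is monotone, and it is absolute between transitive
models.

\begin{proposition}\label{ladder}
\begin{enumerate}
\item If $S$ is dense along $(t,\ell_0,\dots,\ell_m)$, $i\le j\le m$,
$t\subseteq s$ and $|s|=\ell_i$, then $S\cap[s,\ell_j]$ is dense along
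$(s,\ell_i,\dots,\ell_j)$.
\item If $\nor(S\cup S')\ge m^2$, then $\nor(S)\ge m$ or $\nor(S')\ge m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate. For (2), let $S\cup S'$ be dense along
$(t,\ell_0,\dots,\ell_{m^2})$. If $S$ is not dense along
$(t,\ell_0,\ell_m,\ell_{2m},\dots,\ell_{m^2})$, there are $i<m$ and
$s\supseteq t$ of length $\ell_{im}$ with $S\cap[s,\ell_{im+m}]=\emptyset$.
By (1), $S'$ is dense along $(s,\ell_{im},\dots,\ell_{im+m})$.
\end{proof}

\begin{definition}
Let $D$ be an ultrafilter on $\omega$. A sequence $S\in\cP(\Seq)^\omega$ is
{\em big} modulo $D$ if $\lim_D\nor(S_n)=\infty$. A {\em big type} is a
family of such sequences all of whose finite intersections are big. It is
{\em complete} if, for each $S\in\cP(\Seq)^\omega$, it contains $S$ or the
complement of $S$.
\end{definition}

\begin{proposition}\label{complete}
Every big type extends to a complete big type. A complete big type $\pi$ is
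closed under finite intersections, and if $S\in\pi$ and
$\{n:S_n\subseteq S'_n\}\in D$, then $S'\in\pi$.
\end{proposition}

\begin{proof}
By \ref{ladder}(2), the sequences which are not big form a proper ideal of
the Boolean algebra $\cP(\Seq)^\omega$. The complete big types are the
ultrafilters disjoint from this ideal.
\end{proof}

\section{The forcing notion $\bbA$}

From now on the ground model $\bV$ satisfies GCH.

\begin{definition}
\begin{enumerate}
\item For $A\subseteq\omega_3$, $\bbC_A$ is the set of finite partial
functions from $A\times\omega$ to $\Seq$, ordered by inclusion, and
$\bbC=\bbC_{\omega_3}$. We write $p\rest A$ for $p\rest(A\times\omega)$. The
generic filter is $\bH$, its $\beta$-th coordinate is
$x_\beta\in\Seq^\omega$, and $\bV_A=\bV[\bH\cap\bbC_A]$.
\item A name is {\em based on $A$} if it is forced to be equal to one
$\bbC_A$--name. A name for a family of subsets of $\HF$ which is based on $A$
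is always taken in canonical form: it is the set of all pairs $(\dot Z,p)$
such that $\dot Z$ is a nice $\bbC_A$--name and $p\in\bbC_A$ forces $\dot Z$
into the family. If $|A|\le\aleph_1$, this set has size at most $\aleph_1$.
\end{enumerate}
\end{definition}

We use the following standard property of Cohen extensions.

\begin{lemma}\label{interp}
Let $A,B\in\bV$ be subsets of $\omega_3$, and let
$Z\subseteq Z'\subseteq\HF$ with $Z\in\bV_B$ and $Z'\in\bV_A$. Then
$Z\subseteq Z^*\subseteq Z'$ for some $Z^*\in\bV_{A\cap B}$.
\end{lemma}

\begin{proof}
Choose a $\bbC_B$--name $\dot Z$, a $\bbC_A$--name $\dot Z'$, and $p\in\bH$
forcing $\dot Z\subseteq\dot Z'$. Let $Z^*$ consist of those $h$ for which
some $p'\in\bbC_B$ with $p'\supseteq p\rest B$ and $p'\rest(A\cap B)\in\bH$
forces $h\in\dot Z$. Then $Z\subseteq Z^*\in\bV_{A\cap B}$. Suppose that $p'$
witnesses $h\in Z^*$, but $h\notin Z'$. Take $p''\in\bH\cap\bbC_A$ forcing
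$h\notin\dot Z'$. Then $p\cup p'\cup p''$ is a condition, which is absurd.
\end{proof}

\begin{definition}\label{sketch}
Let $A\in[\omega_3]^{\le\aleph_1}$ and $\delta<\omega_3$.
\begin{enumerate}
\item A {\em $\delta$--sketch on $A$} is a $\bbC_A$--name $\dot E$ for a
proper filter on $\omega$, containing the cofinite sets, such that:
\begin{enumerate}
\item[(a)] for $\delta\le\gamma\le\omega_3$, the name $\dot E_\gamma$ for
$E\cap\bV_{A\cap\gamma}$ is based on $A\cap\gamma$;
\item[(b)] for $\beta\in A\setminus\delta$, the name for
\[\tp_\beta(E)=\{S\in\cP(\Seq)^\omega\cap\bV_{A\cap\beta}:
\tv{x_\beta\in S}\in E\}\]
is based on $A\cap\beta$;
\item[(c)] for $\beta\in A\setminus\delta$, it is forced that
$\{n:\nor(S_n)\ge m\}\in E$ for all $S\in\tp_\beta(E)$ and $m<\omega$.
\end{enumerate}
\item {\bf A condition in $\bbA$} is a pair $q=(A^q,\dot D^q)$, where
$\dot D^q$ is a $0$--sketch on $A^q$ which is forced to be an ultrafilter of
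$\bV_{A^q}$.
\item {\bf The order:} $q\le r$ if $A^q\subseteq A^r$ and
$\dot D^q\subseteq\dot D^r$ is forced.
\item $q\rest\delta=(A^q\cap\delta,\dot D^q_\delta)$. This is a condition,
and $q\rest\delta\le q$.
\end{enumerate}
\end{definition}

Any non-principal ultrafilter of $\bV$ gives a condition with
$A^q=\emptyset$.

\begin{lemma}\label{finish}
Let $\dot E$ be a $\delta$--sketch on $A$, and let $q\in\bbA$ satisfy
$A^q=A\cap\delta$ and $\Vdash\dot E_\delta\subseteq\dot D^q$.
\underline{Then} there is $r\in\bbA$ with $A^r=A$, $r\rest\delta=q$ and
$\Vdash\dot E\subseteq\dot D^r$.

If $\delta\in A$ and $\dot\rho$ is a $\bbC_{A^q}$--name for a complete big
type modulo $D^q$ which includes $\tp_\delta(E)$, then we may demand that
$\tp_\delta(D^r)=\rho$ be forced.
\end{lemma}

\begin{proof}
By recursion on $\gamma\in[\delta,\omega_3]$ we choose
$\bbC_{A\cap\gamma}$--names for ultrafilters $D_\gamma$ of
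$\bV_{A\cap\gamma}$, increasing with $\gamma$, such that
$E_\gamma\subseteq D_\gamma$. We start with $D_\delta=D^q$.

Let $\gamma$ be a limit. If $b\in D_\beta$, where $\beta<\gamma$, were
disjoint from a member of $E_\gamma$, we would have
$\omega\setminus b\in E_\beta\subseteq D_\beta$. So
$E_\gamma\cup\bigcup_{\beta<\gamma}D_\beta$ extends to an ultrafilter
$D_\gamma$.

Let $\gamma=\beta+1$. If $\beta\notin A$, put $D_\gamma=D_\beta$. Otherwise,
by clauses (b) and (c), $\tp_\beta(E)$ is a big type modulo $D_\beta$ in
$\bV_{A\cap\beta}$. Choose a $\bbC_{A\cap\beta}$--name for a complete big
type $\pi_\beta$ extending it; for $\beta=\delta$ take $\dot\rho$, if one is
given. We claim that
\[D_\beta\cup E_\gamma\cup\{\tv{x_\beta\in S}:S\in\pi_\beta\}\]
has the finite intersection property. Suppose that
$b\cap e\cap\tv{x_\beta\in S}=\emptyset$, with $b\in D_\beta$,
$e\in E_\gamma$ and $S\in\pi_\beta$. Replace $S_n$ by $\emptyset$ for
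$n\notin b$. The new sequence is still in $\pi_\beta$, while its complement
is in $\tp_\beta(E)\subseteq\pi_\beta$, a contradiction. Let $D_\gamma$ be an
ultrafilter extending the displayed family.

Put $r=(A,\dot D_{\omega_3})$. By maximality,
$D^r\cap\bV_{A\cap\gamma}=D_\gamma$ and $\tp_\beta(D^r)=\pi_\beta$. So $r$ is
as required.
\end{proof}

\begin{lemma}\label{chain}
Let $\langle q_i:i<\xi\rangle$ be increasing in $\bbA$, where
$0<\xi<\omega_2$, and let $A\in[\omega_3]^{\le\aleph_1}$ include every
$A_i=A^{q_i}$. Let $\dot E$ name the filter generated in $\bV_A$ by
$\bigcup_iD^{q_i}$. \underline{Then} $\dot E$ is a $0$--sketch on $A$, and it
is forced that:
\begin{enumerate}
\item[(i)] $E_\gamma$ is generated in $\bV_{A\cap\gamma}$ by
$\bigcup_iD^{q_i}_\gamma$;
\item[(ii)] for $\beta\in\bigcup_iA_i$, $\tp_\beta(E)$ is the upward closure
in $\bV_{A\cap\beta}$ of $\bigcup\{\tp_\beta(D^{q_i}):\beta\in A_i\}$;
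\item[(iii)] for the other $\beta\in A$, $\tp_\beta(E)$ consists of those
$S\in\bV_{A\cap\beta}$ for which $\{n:S_n=\Seq\}\in E_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clauses (a)--(c) of \ref{sketch} follow from (i)--(iii), and in each of
(i)--(iii) one inclusion is obvious. For the other, let $e\in D^{q_i}$.

If $e\subseteq b\in\bV_{A\cap\gamma}$, then \ref{interp} gives a set in
$\bV_{A_i\cap\gamma}$ between $e$ and $b$, and this set belongs to
$D^{q_i}_\gamma$. This proves (i).

Let $e\subseteq\tv{x_\beta\in S}$ with $S\in\bV_{A\cap\beta}$. In case (ii),
increase $i$ so that $\beta\in A_i$. Then $\{(n,x_\beta(n)):n\in e\}$ is a
subset of $S$ lying in $\bV_{A_i}$. By \ref{interp}, some
$S^*\in\bV_{A_i\cap\beta}$ lies between the two, and
$S^*\in\tp_\beta(D^{q_i})$. In case (iii), $x_\beta$ is Cohen generic over a
model containing $e$ and $S$. Hence $S_n=\Seq$ for all but finitely many
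$n\in e$.
\end{proof}

\begin{conclusion}\label{amalg}
\begin{enumerate}
\item For $q_i$ and $A$ as in \ref{chain}, the $q_i$ have an upper bound $r$
with $A^r=A$. So $\bbA$ adds no $\omega_1$--sequences of elements of $\bV$,
and $\{q:B\subseteq A^q\}$ is dense for each $B\in[\omega_3]^{\le\aleph_1}$.
\item Let $q^*,q'\in\bbA$, $q^*\rest\delta\le q'$ and
$A^{q'}\subseteq\delta$. Let $\dot\rho$ be a $\bbC_{A^{q'}}$--name for a big
type modulo $D^{q'}$, which includes $\tp_\delta(D^{q^*})$ in case
$\delta\in A^{q^*}$. \underline{Then} there is $r\ge q^*$ with
$A^r=A^{q'}\cup A^{q^*}\cup\{\delta\}$ and $r\rest\delta=q'$, such that
$\rho\subseteq\tp_\delta(D^r)$ is forced.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) Apply \ref{finish} to the sketch of \ref{chain} and to $q_0\rest0$.

(2) We may assume that $\rho$ is complete. Apply \ref{chain} to the single
condition $q^*$ and the desired domain. The resulting sketch has
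$E_\delta\subseteq D^{q'}$ and, by \ref{complete},
$\tp_\delta(E)\subseteq\rho$. Now use \ref{finish}.
\end{proof}

\begin{lemma}\label{transport}
Let $q^*\le r$, $B=A^{q^*}$ and $A=A^r$, and assume
$A\setminus\delta\subseteq B$. Let $\dot c,\dot c'$ be
$\bbC_{A\cap\delta}$--names for members of $\HF^\omega$ such that it is
forced that
\[\tv{c\in Z}\in D^r\ \Longleftrightarrow\ \tv{c'\in Z}\in D^r
\qquad\text{for all }Z\in\cP(\HF)^\omega\cap\bV_{B\cap\delta}.\]
\underline{Then} there is $r'\ge q^*$ with $A^{r'}=A$ and
$r'\rest\delta=r\rest\delta$ such that it is forced that
\[\tv{c\in Z}\in D^r\ \Longrightarrow\ \tv{c'\in Z}\in D^{r'}
\qquad\text{for all }Z\in\cP(\HF)^\omega\cap\bV_{B}.\]
\end{lemma}

\begin{proof}
In $\bV_A$, let $W=\{Z\in\cP(\HF)^\omega\cap\bV_B:\tv{c\in Z}\in D^r\}$, and
let $E$ be the filter generated by the sets $\tv{c'\in Z}$ for $Z\in W$.
Taking $Z=e\times\HF$, we see that $D^{q^*}\subseteq E$. By \ref{finish} it
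suffices to show that $\dot E$ is a $\delta$--sketch with
$E_\delta\subseteq D^r_\delta$.

Let $\gamma\ge\delta$, $Z\in W$ and
$\tv{c'\in Z}\subseteq b\in\bV_{A\cap\gamma}$. Then $Z$ is disjoint from
$\{(n,c'(n)):n\notin b\}\in\bV_{A\cap\gamma}$. By \ref{interp}, so is some
$Z^*\supseteq Z$ in $\bV_{B\cap\gamma}$. Thus $E_\gamma$ is generated by
\[\{\tv{c'\in Z}:Z\in\bV_{B\cap\gamma},\ \tv{c\in Z}\in D^r_\gamma\}.\]
This gives clause (a). It also gives $E_\delta\subseteq D^r_\delta$, so $E$
is proper.

Let $\beta\in A\setminus\delta$, so that $\beta\in B$. For
$R\subseteq\omega\times\HF\times\Seq$ let $R(c)$ be the sequence with
$R(c)_n=\{s:(n,c(n),s)\in R\}$. We claim that $\tp_\beta(E)$ is the upward
closure in $\bV_{A\cap\beta}$ of
\[\{R(c'):R\in\bV_{B\cap\beta},\ R(c)\in\tp_\beta(D^r)\}.\]
For such an $R$, the set $\{(n,h):(n,h,x_\beta(n))\in R\}$ is in $W$, and so
$R(c')\in\tp_\beta(E)$. Conversely, suppose that
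$\tv{c'\in Z}\subseteq\tv{x_\beta\in S}$, where $Z\in W$ and
$S\in\bV_{A\cap\beta}$. Then the sets
\[\{(n,h,x_\beta(n)):h\in Z_n\}\in\bV_B,\qquad
\{(n,c'(n),s):s\notin S_n\}\in\bV_{A\cap\beta}\]
are disjoint. By \ref{interp}, some $R\in\bV_{B\cap\beta}$ includes the first
and misses the second. Then $R(c)\in\tp_\beta(D^r)$ and $R(c')\subseteq S$.

The claim gives clause (b). For (c), let $R$ be as in the claim. Since $R(c)$
is big modulo $D^r$, the set $\{(n,h):\nor\{s:(n,h,s)\in R\}\ge m\}$ is in
$W$. Hence $\{n:\nor(R(c')_n)\ge m\}\in E$.
\end{proof}

\section{Invariance}

\begin{hypothesis}\label{hyp}
Let $\bG\times\bH\subseteq\bbA\times\bbC$ be generic over $\bV$. In
$\bV[\bG][\bH]$ put $U=\bigcup\{\dot D^q[\bH]:q\in\bG\}$ and
$M=(\HF,\in)^\omega/U$.
\end{hypothesis}

By \ref{amalg}(1) and the countable chain condition of $\bbC$, the cardinals
$\aleph_1$ and $\aleph_2$ are preserved, and each $\omega_1$--sequence of
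subsets of $\HF$ lies in $\bV_{A^q}$ for some $q\in\bG$. So $U$ is a
non-principal ultrafilter, and $U\cap\bV_{A^q}=D^q$ for $q\in\bG$.

A subset of $M$ is {\em internal} if it is the ultraproduct of a sequence in
$\cP(\HF)^\omega$. Finite tuples from $M$ are regarded as members of $M$. We
apply the words ``big'' and ``big type'' to internal subsets of $\Seq^M$ via
their representatives. A ladder in the sense of $M$ whose length is not
standard is called a {\em long ladder}. By \L o\'s's theorem, \ref{ladder}(1)
holds for internal sets and ladders of $M$.

\begin{proposition}[Saturation]\label{sat}
A family of at most $\aleph_1$ internal sets with the finite intersection
property has a common element.
\end{proposition}

\begin{proof}
We may assume that the sets are subsets of $\omega^M$. For some $q\in\bG$
they are represented by a family $\mathcal Z\in\bV_{A^q}$. The sequences
$\langle\{s:|s|>0,\ s(0)\in Z_n\}:n<\omega\rangle$, for $Z\in\mathcal Z$,
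form a big type $\rho$. Choose a $\bbC_{A^q}$--name for $\rho$ which is
forced to be a big type. Given any $q'\ge q$, apply \ref{amalg}(2) with
$q^*=q'$ and $\delta$ above $A^{q'}$. By density, some $x_\delta$ realizes
$\rho$, and its first entry is as required.
\end{proof}

\begin{definition}
A {\em vocabulary} is a family $\cL$ of at most $\aleph_1$ internal sets
which contains every subset of $M$ definable without parameters from $\in$
and finitely many members of $\cL$. We write $c\equiv_\cL c'$ if $c$ and $c'$
belong to the same members of $\cL$. For $Z\subseteq M$ and $c\in M$ let
$Z[c]=\{x\in\Seq^M:(c,x)\in Z\}$.
\end{definition}

\begin{observation}\label{obs}
\begin{enumerate}
\item If $c\equiv_\cL c'$ and $d\in M$, then $(c,d)\equiv_\cL(c',d')$ for
some $d'$.
\item If $\pi$ is a big type of size at most $\aleph_1$, there is a long
ladder along which every member of $\pi$ is dense.
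\item For $q\in\bbA$, the internal sets with a representative in $\bV_{A^q}$
form a vocabulary $\cL_q$.
\end{enumerate}
\end{observation}

\begin{proof}
In (1) and (2) there are at most $\aleph_1$ internal requirements, and they
are finitely satisfiable; so \ref{sat} applies. Part (3) follows from
\L o\'s's theorem and CH in $\bV_{A^q}$.
\end{proof}

\begin{transfer}\label{trans}
Let $F:\Seq^M\to M$ be any function, let $S^*\subseteq\Seq^M$ be internal and
big, and let countably many further internal sets be given. \underline{Then}
there are a vocabulary $\cL$ containing these sets and a big type
$\pi\subseteq\cL$ with $S^*\in\pi$ such that:
\begin{enumerate}
\item[$(\circledast)$] {\bf if} $c\equiv_\cL c'$, $Z,R\in\cL$, the type
$\pi\cup\{Z[c]\}$ is big, and $(c,x,F(x))\in R$ for every $x\in Z[c]$,

\noindent{\bf then} $(c',x,F(x))\in R$ for some $x\in Z[c']$.
\end{enumerate}
\end{transfer}

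\begin{proof}
Fix a name $\dot F$ which is forced to be a function from $\Seq^M$ to $M$.
Choose $q^-\in\bG$ such that $S^*$ and the given sets are in $\cL_{q^-}$, and
a $\bbC_{A^{q^-}}$--name $\dot S^*$ for a representative of $S^*$ which is
forced to be big. We argue in $\bV$. Given $q\ge q^-$, it suffices to find
$q_0\ge q$ and $\dot\pi$ such that $(q_0,\emptyset)$ forces that $\cL_{q_0}$
and $\pi$ are as required.

For a large regular $\chi$, take $\mathfrak N\prec(H(\chi),\in)$ of size
$\aleph_2$, closed under $\omega_1$--sequences, with
$\omega_2\cup\{\bbA,\bbC,\dot F,q\}\subseteq\mathfrak N$. Then
$\delta=\mathfrak N\cap\omega_3$ is an ordinal, and $A^q\subseteq\delta$. By
\ref{amalg}(2), extend $q$ to a condition according to which
$x_\delta/U\in S^*$. In any $\bbA$--extension there is a nice $\bbC$--name
for a representative of $F(x_\delta/U)$, and it lies in $\bV$ because it is
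countable. So we can extend further to a condition $q^*$, with domain $B$
say, for which there is a $\bbC_B$--name $\dot y$ with
\[(q^*,\emptyset)\Vdash\dot F(\dot x_\delta/\dot U)=\dot y/\dot U.\]
Let $q_0=q^*\rest\delta\ge q$, and let $\dot\pi$ be the name for
$\tp_\delta(D^{q^*})$. It names a big type containing $S^*$. By the closure
of $\mathfrak N$, both $q_0$ and $\dot\pi$ belong to $\mathfrak N$.

Suppose that $(q_0,\emptyset)$ does not force $(\circledast)$. Then there are
$q'\ge q_0$, $p\in\bbC_{A^{q'}}$, $\bbC_{A^{q'}}$--names $\dot c,\dot c'$ and
$\bbC_{B\cap\delta}$--names $\dot Z,\dot R$ such that $(q',p)$ forces these
names to represent a counterexample. By elementarity we find them in
$\mathfrak N$, and then $A^{q'}\subseteq\delta$.

The statements ``$c\equiv_{\cL_{q_0}}c'$'' and ``$\pi\cup\{Z[c]\}$ is big''
refer only to $D^{q'}$ and $\bV_{A^{q'}}$, so $p$ forces them over $\bV$.
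Change $\dot c'$ so that $c'=c$ when $p\notin\bH$. Let $\dot\rho$ name
$\pi\cup\{Z[c]\}$ when $p\in\bH$, and $\pi$ otherwise. Take $r\ge q^*,q'$ as
in \ref{amalg}(2). Then $(r,p)$ forces that, modulo $U$, we have
$x_\delta\in Z[c]$ and therefore $(c,x_\delta,y)\in R$. In other words, $p$
forces $\tv{c\in Z^+}\in D^r$, where
\[Z^+_n=\{h:(h,x_\delta(n))\in Z_n\text{ and }
(h,x_\delta(n),y(n))\in R_n\}.\]
As $Z^+\in\bV_B$, Lemma \ref{transport} gives $r'\ge q^*,q'$ such that $p$
forces $\tv{c'\in Z^+}\in D^{r'}$. So $(r',p)$ forces that $x=x_\delta/U$
lies in $Z[c']$ and satisfies $(c',x,F(x))\in R$. This contradicts the choice
of $(q',p)$.
\end{proof}

\section{Back to Banach spaces}

\subsection*{The proof of Theorem \ref{main}}
We show that the ultrafilter of \ref{hyp} satisfies $(*)$. Let
$T:\mathbf X\to\mathbf Y$ be as there. We may assume that $\|T\|\le1$ and
that $h_n\ge1$ for all $n$.

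Choose dense sequences $\langle v_{n,a,e}:e<\omega\rangle$ in
$\Ball(X_{n,a})$, with $v_{n,a,0}=0$, and $\langle w_{n,j}:j<\omega\rangle$
in $\Ball(Y_n)$. Choose $\mu_{n,i}\in\Ball(Y_n^*)$ such that
$\sup_i\mu_{n,i}(w)=\|w\|$ for all $w\in Y_n$. Taking ultraproducts, we get
$v_{a,e}\in\mathbf X$, $w_j\in\mathbf Y$ and $\mu_i\in\mathbf Y^*$ for
$a,e,i,j\in\omega^M$. The $w_j$ exhaust $\Ball(\mathbf Y)$, and the $\mu_i$
norm $\mathbf Y$. A vector of $\mathbf X$ is {\em supported in} an internal
set $B\subseteq\omega^M$ if it has a representative whose $n$-th term is
supported in $B_n$ for every $n$.

We code vectors by sequences as follows. Fix a recursive enumeration
$\langle\sigma_e:e<\omega\rangle$ of the finite partial functions from
$\omega$ to $\omega$, without repetitions. For $s\in\Seq$ and $i<|s|$, the
{\em $i$-th move} of $s$ is $\sigma_{s(i)}$ if this function has at most
$2^i$ elements, and is empty otherwise. Let $\supp(s)$ be the union of the
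domains of the moves, so that
\[|\supp(s)|<2^{|s|}.\]
In the $n$-th space, $s$ codes the following vector. Its coordinate at
$a\in\supp(s)$ is $v_{n,a,e}$, where $e$ is the value at $a$ of the
{\em first} move defined at $a$. Its other coordinates are zero. Thus each
$s\in\Seq^M$ codes a vector $\hat s\in\Ball(\mathbf X)$.

For $\ell>|s|$ and $|B|\le2^{\ell-1}$, let $s*_\ell B$ be the extension of
$s$ of length $\ell$ whose last entry codes the zero function on $B$ and
whose other new entries code the empty function. In $M$ we have:
\begin{enumerate}
\item[$(\oplus)$] if $x\supseteq s*_\ell B$, then $B\subseteq\supp(x)$, and
$\hat x-\hat s$ has norm at most $1$ and is supported in
$\supp(x)\setminus B$.
\end{enumerate}

Choose $F:\Seq^M\to\omega^M$ with $T\hat s=w_{F(s)}$. Apply \ref{trans} to
$F$, to the big set $S^*$ given by $S^*_n=\{s:2^{|s|}\le h_n\}$, and to the
internal sets given by
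\[\{(i,j,j'):\mu_{n,i}(w_{n,j}-w_{n,j'})<\theta\}
\qquad(\theta\in\mathbb Q).\]
We obtain $\cL$ and $\pi$, and we write $\equiv$ for $\equiv_\cL$.

\begin{lemma}\label{invariant}
Let $s$ be the stem of a long ladder $\bl$ along which every member of $\pi$
is dense. If $(s,F(s))\equiv(s',j')$, then $T\hat s'=w_{j'}$.
\end{lemma}

\begin{proof}
Put $j=F(s)$. If the conclusion fails, there are $i'$ and a rational
$\theta>0$ with
\[\mu_{i'}(T\hat s'-w_{j'})>2\theta.\]
Using \ref{obs}(1) twice, find $\bl'$ and $i$ with
$(s,j,\bl,i)\equiv(s',j',\bl',i')$. Then $\bl'$ is a long ladder with stem
$s'$. Fix a standard integer $N>3/\theta$. Write
$\bl=(s,\ell_0,\dots,\ell_m)$, let $d=\lfloor m/N\rfloor$, and put
$L_k=\ell_{kd}$ for $k\le N$.

For an $M$--finite set $B\subseteq\omega^M$, let $\nu(B)$ be the norm of
$\mu_i\circ T$ on the vectors supported in $B$. Since the sums are
$c_0$--sums, $\nu(B)+\nu(C)\le\nu(B\cup C)\le1$ for disjoint $B,C$. Let
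\[\varphi_k=\sup\{\nu(B):|B|\le2^{L_k}\}.\]
Define $L'_k$, $\nu'$ and $\varphi'_k$ in the same way from $\bl'$ and $i'$.
Both $\varphi_k$ and $\varphi'_k$ are non-decreasing in $k$ and lie in
$[0,1]$. So we can fix $k<N$ with
\[\varphi_{k+1}-\varphi_k\le2/N\quad\text{and}\quad
\varphi'_{k+1}-\varphi'_k\le2/N.\]
Choose $B_1$ with $|B_1|\le2^{L_k}$ and $\nu(B_1)\ge\varphi_k-1/N$. If $C$ is
disjoint from $B_1$ and $|C|\le2^{L_{k+1}-1}$, then
$|B_1\cup C|\le2^{L_{k+1}}$, and hence $\nu(C)\le3/N<\theta$. Similarly,
choose $B_2'$ with $|B'_2|\le2^{L'_k}$ such that $\nu'(C)<\theta$ whenever
$C$ is disjoint from $B_2'$ and $|C|\le2^{L'_{k+1}-1}$. By \ref{obs}(1) there
are $B_1'$ and $B_2$ such that
\[c=(s,j,\bl,i,B_1,B_2)\ \equiv\ c'=(s',j',\bl',i',B'_1,B'_2).\]

We have $|B_1\cup B_2|\le2^{L_k+1}$, so $u=s*_{\ell_{kd+2}}(B_1\cup B_2)$ is
defined. As $N$ and $k$ are standard, the set
\[Z[c]=[u,\ell_{(k+1)d-1}]\]
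is defined from $c$ by a formula without parameters. This formula gives
$Z\in\cL$, and $Z[c']$ is obtained from $c'$ in the same way. By
\ref{ladder}(1), $S\cap Z[c]$ is dense along a ladder of length $d-3$ for
every $S\in\pi$. The type $\pi$ produced in the proof of \ref{trans} is
closed under finite intersections, so $\pi\cup\{Z[c]\}$ is big.

For $x\in Z[c]$, by $(\oplus)$ and the choice of $B_1$,
\[\mu_i(w_{F(x)}-w_j)=\mu_i\big(T(\hat x-\hat s)\big)<\theta.\]
Hence the same inequality holds in $U$--most coordinates, and this is a
relation from $\cL$. By $(\circledast)$, some $x\in Z[c']$ satisfies
$\mu_{i'}(T\hat x-w_{j'})\le\theta$. By $(\oplus)$ and the choice of $B_2'$,
it also satisfies $\mu_{i'}(T\hat s'-T\hat x)<\theta$. Adding these
inequalities contradicts the choice of $i'$.
\end{proof}

\begin{lemma}\label{graph}
There are a family $\tau$ of at most $\aleph_1$ internal subsets of
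$\Seq^M\times\omega^M$, closed under finite intersections, and a long ladder
with stem in $S^*$, such that:
\begin{enumerate}
\item[(a)] $T\hat x=w_j$ for all $(x,j)\in\bigcap\tau$;
\item[(b)] the domain of each $R\in\tau$ is dense along the ladder.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{obs}(2), take a long ladder $(t,\ell_0,\dots,\ell_m)$ for $\pi$. The
set
\[Q=\{s\supseteq t:|s|=\ell_i\text{ for some }i\le m/2\}\]
is internal and big. Each $s\in Q$ satisfies the hypothesis of
\ref{invariant}, by \ref{ladder}(1). Also $Q\subseteq S^*$, because
$S^*\in\pi$ is closed under initial segments.

By \ref{complete}, there is a big type $\rho\ni Q$ of size at most $\aleph_1$
which contains $S$ or $\Seq^M\setminus S$ for each $S\subseteq\Seq^M$ from
$\cL$. By \ref{sat}, choose $s\in\bigcap\rho$. Let $\tau$ consist of the sets
$R\subseteq\Seq^M\times\omega^M$ from $\cL$ with $(s,F(s))\in R$. Then (a)
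holds by \ref{invariant}. The set $S^*$ and the domains of the members of
$\tau$ belong to $\cL$ and contain $s$, so they belong to $\rho$. A long
ladder for $\rho$ is therefore as required.
\end{proof}

We return to the proof of \ref{main}. Let $\tau$ and
$(t,\ell_0,\ell_1,\dots)$ be given by \ref{graph}, and let $B=\supp(t)$. As
$t\in S^*$, we can represent $B$ by sets $B_n$ with $|B_n|\le h_n$. For
$a\in\omega^M\setminus B$ and $e\in\omega^M$, let $t_{a,e}$ extend $t$ by the
single move $\{(a,e)\}$. Then
\[\hat t_{a,e}=\hat t+v_{a,e}.\]

Let $N\ge1$ be standard. An {\em $N$--fan over $(a,e)$ in $R$} is a sequence
$\langle(x_k,j_k):1\le k\le N\rangle$ of members of $R$ such that, with
$x_0=t_{a,e}$,
\[x_k\in\big[\,x_0*_{\ell_{2k}}\supp(x_{k-1}),\ \ell_{2k+1}\,\big]
\qquad(1\le k\le N).\]
This makes sense because $|x_{k-1}|\le\ell_{2k-1}<\ell_{2k}$. By
\ref{graph}(b), there is such a fan in every $R\in\tau$. By \ref{sat}, there
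is one in $\bigcap\tau$. By $(\oplus)$, the sets $\supp(x_k)$ increase, and
the vectors $\hat x_k-\hat x_0$ have norm at most $1$ and disjoint supports.
So the mean of $\hat x_1,\dots,\hat x_N$ is within $1/N$ of $\hat x_0$. For a
fan in $\bigcap\tau$, \ref{graph}(a) now gives
\[\Big\|\frac1N\sum_{k=1}^Nw_{j_k}-T\hat t_{a,e}\Big\|\le\frac1N.\]

Call $j$ an {\em $(R,N)$--value} of $(a,e)$ if, for some $N$--fan over
$(a,e)$ in $R$, the inequality $\|w_j-\frac1N\sum_kw_{j_k}\|\le1/N$ holds in
$U$--most coordinates. For $R\in\tau$ this relation is internal. Every
$(a,e)$ has a $(\bigcap\tau,N)$--value, and for each such value $j$ we have
$\|w_j-T\hat t_{a,e}\|\le2/N$.

For some $R\in\tau$, any two $(R,N)$--values $j,j'$ of the same pair satisfy
$\|w_j-w_{j'}\|\le5/N$. Otherwise \ref{sat}, applied to the pair, the two
values and the two fans together, would yield two $(\bigcap\tau,N)$--values
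of one pair with $\|w_j-w_{j'}\|\ge5/N$, which is impossible. Fix such an
$R$, and let $g^N(a,e)$ be the least $(R,N)$--value of $(a,e)$. Then $g^N$ is
an internal function, represented by $\langle g^N_n:n<\omega\rangle$ say, and
\[\|w_{g^N(a,e)}-T\hat t_{a,e}\|\le7/N
\qquad\text{for all }a\notin B\text{ and all }e.\]

By \L o\'s's theorem, for $N\le N'$ the following holds for $U$--most $n$:
\[\|w_{n,g^N_n(a,e)}-w_{n,g^{N'}_n(a,e)}\|\le15/N
\qquad\text{for all }a\in\omega\setminus B_n\text{ and }e<\omega.\]
Let $N(n)$ be the largest $L\le n+1$ such that this holds at $n$ for all
$N\le N'\le L$. Then $\lim_UN(n)=\infty$. The functions $g_n=g_n^{N(n)}$
represent an internal function $g$ with
$\|w_{g(a,e)}-T\hat t_{a,e}\|\le22/N$ for every standard $N$. Hence
\[Tv_{a,e}=w_{g(a,e)}-w_{g(a,0)}.\]
Finally, given $a\in\omega\setminus B_n$ and $v\in\Ball(X_{n,a})$, choose $e$
with $\|v-v_{n,a,e}\|\le2^{-n}$, and put
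$\Phi_{n,a}(v)=w_{n,g_n(a,e)}-w_{n,g_n(a,0)}$. For $a\in B_n$ let
$\Phi_{n,a}=0$. These maps witness $(*)$. \qed

\subsection*{The proof of Theorem \ref{appl}}
From here on we use only $(*)$ and the countable saturation which every
non-principal ultraproduct over $\omega$ has.

\begin{lemma}\label{almost}
If $\lim_Ur_n=\infty$, the spaces $X_n,Y_n$ are separable, and
$(\ell_\infty^{r_n}(X_n))_U$ embeds in $(Y_n)_U$, \underline{then} there is
$C$ such that, for each $\varepsilon>0$ and for $U$--most $n$, there is a
$(C,\varepsilon)$--embedding of $X_n$ in $Y_n$.
\end{lemma}

\begin{proof}
Scale the embedding $T$ so that $\|z\|\le\|Tz\|\le C\|z\|$. Apply $(*)$ with
$h_n=r_n/2$, and for $U$--most $n$ choose $a_n<r_n$ outside $B_n$. If
$\Phi_{n,a_n}$ failed to be a $(C,\varepsilon)$--embedding for $U$--most $n$,
the ultraproduct of the witnesses would contradict the linearity of $T$ or
its bounds.
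\end{proof}

\begin{proof}[Proof of \ref{appl}(4)]
Since $(\ell_\infty^n(X))_U$ embeds in $X_U$, the first condition implies the
second by \ref{almost}. Suppose that $\Phi_n$ is a $(C,2^{-n})$--embedding
for each $n$, and let $W$ be non-principal. Taking
$\lambda=-\lambda'=1/2$, we see that $(v_n)_W\mapsto(\Phi_n(v_n))_W$ is well
defined on $\Ball(X_W)$. It preserves absolutely convex combinations, so it
extends to a linear embedding of $X_W$ in $Y_W$. The remaining implication is
trivial.
\end{proof}

\begin{proof}[Proof of \ref{appl}(3)]
Let $\Phi$ be a $(C,1/16)$--embedding of a space of finite dimension $d$ in a
space of finite dimension $m$. By comparing volumes, the first unit ball
contains $2^d$ points at mutual distance at least $1/2$. Their images are at
mutual distance at least $1/4$ and have norm at most $C+1$. Comparing volumes
again,
\[2^d\le(8C+9)^m.\]
As $c_0$ is isometric to $\ell_\infty^n(c_0)$, the first assertion follows
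from \ref{almost}.

For the second, suppose that $\lim_Uk_n/m_n=\infty$, and let
$r_n=\lfloor\sqrt{k_n/m_n}\rfloor$. The block diagonal matrices give an
isometric copy of $\ell_\infty^{r_n}(M_{r_nm_n})$ in $M_{k_n}$. By
\ref{almost} and the inequality above, $r_n$ is bounded on a set in $U$, a
contradiction.
\end{proof}

For part (1) we recall the Szlenk index of a separable space $Y$. For a
weak$^*$ compact set $Q\subseteq Y^*$ and $\theta>0$, let $s_\theta(Q)$ be
what remains of $Q$ after removing all relatively weak$^*$ open subsets of
norm diameter at most $\theta$. Iterate this operation, taking intersections
at limits. Then $\Sz(Y)$ is the supremum, over $\theta>0$, of the least
$\gamma$ with $s_\theta^\gamma(\Ball(Y^*))=\emptyset$; it is $\infty$ if for
some $\theta$ there is no such $\gamma$. Let $K_\alpha$ be the ordinal
interval $[0,\omega^{\omega^\alpha}]$. Its Cantor--Bendixson derivative of
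order $\omega^\alpha$ is not empty. We quote three known results; for the
first two see also \cite{Ro}.
\begin{enumerate}
\item[(F1)] (Milutin; Bessaga and Pe\l czy\'nski \cite{BP}.) Let $K$ be an
infinite compact metric space. If $K$ is uncountable, then $C(K)$ is
isomorphic to $C(2^\omega)$. If $K$ is countable, then $C(K)$ is isomorphic
to $C(K_\alpha)$ for some $\alpha<\omega_1$. In both cases $C(K)$ is
isomorphic to $c_0(C(K))$.
\item[(F2)] (Samuel \cite{Sa}.) $\Sz(C(K_\alpha))=\omega^{\alpha+1}$ for
$\alpha<\omega_1$.
\item[(F3)] (Kalton and Roberts \cite{KR}.) There is an absolute constant
$C_0$ with the following property. If $f$ is a real function on an algebra of
sets and $|f(A\cup B)-f(A)-f(B)|\le\eta$ for all disjoint $A,B$, then there
is a finitely additive $\nu$ with $|f(A)-\nu(A)|\le C_0\eta$ for all $A$.
\end{enumerate}

\begin{proposition}\label{szlenk}
Let $K$ be a zero-dimensional compact metric space whose derivative
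$K^{(\gamma)}$ is not empty. If $C(K)$ almost embeds in a separable space
$Y$, \underline{then} $\Sz(Y)>\gamma$.
\end{proposition}

\begin{proof}
Let $C\ge1$ be the constant of the almost embedding, and fix an integer
$m\ge20C$. Choose $\varepsilon>0$ so small that, with $\eta=4C_0\varepsilon$,
\[(4m+2)\varepsilon+2\eta\le1/4.\]
Let $\Phi$ be a $(C,\varepsilon)$--embedding. By induction on $k$, it
preserves absolutely convex combinations of $k$ vectors up to $k\varepsilon$.
For clopen $A\subseteq K$ put $g(A)=\Phi(1_A)$. Evaluating
$\Phi(\frac121_{A\cup B})$ in two ways gives
$\|g(A\cup B)-g(A)-g(B)\|\le4\varepsilon$ for disjoint $A,B$.

Say that $y^*\in\Ball(Y^*)$ and $\nu\in C(K)^*$ {\em match} if
$|y^*(g(A))-\nu(A)|\le\eta$ for all clopen $A$. In that case
$\|\nu\|\le2(C+\varepsilon+\eta)\le4C$. By (F3), every $y^*$ matches some
$\nu$. The matching pairs form a convex, symmetric, weak$^*$ compact set, and
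so does its projection $Q\subseteq C(K)^*$.

Let $f\in C(K)$ have norm $1$. There are clopen sets $A_j,B_j$ such that
$f'=\frac1m\sum_{j<m}(1_{A_j}-1_{B_j})$ satisfies $\|f-f'\|\le1/m$. Put
$z=\frac1m\sum_{j<m}(g(A_j)-g(B_j))$. Then
$\|z/2-\Phi(f'/2)\|\le2m\varepsilon$, so
$\|z\|\ge1-1/m-(4m+2)\varepsilon$. Let $y^*$ norm $z$, and let $\nu$ match
$y^*$. Then
\[\nu(f)\ge\|z\|-2\eta-4C/m\ge1/2.\]
By the Hahn--Banach theorem, $Q\supseteq\frac12\Ball(C(K)^*)$.

So for each $p\in K$, the set $Q_p$ of those $y^*$ which match
$\frac12\delta_p$ is non-empty and weak$^*$ compact. If $p_i\to p$ and
$y_i^*\in Q_{p_i}$, then every weak$^*$ cluster point of the $y^*_i$ is in
$Q_p$. For $p\ne p'$, testing on $g(A)$ with $p\in A$ and $p'\notin A$ shows
that the distance between $Q_p$ and $Q_{p'}$ is at least
$(1/2-2\eta)/(2C)$. This exceeds $\theta=1/(9C)$.

We show by induction on $\beta$ that $Q_p$ meets
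$s_\theta^\beta(\Ball(Y^*))$ for all $p\in K^{(\beta)}$. Limit steps hold by
compactness. If $p\in K^{(\beta+1)}$, take $p_i\to p$ in
$K^{(\beta)}\setminus\{p\}$ and
$y_i^*\in Q_{p_i}\cap s_\theta^\beta(\Ball(Y^*))$. A cluster point of the
$y_i^*$ lies in $Q_p$ and is at distance more than $\theta$ from each
$y_i^*$. So it lies in $s_\theta^{\beta+1}(\Ball(Y^*))$. The case
$\beta=\gamma$ proves the proposition.
\end{proof}

\begin{proof}[Proof of \ref{appl}(1)]
Embeddings and isomorphisms pass to ultrapowers. For the converse, by (F1) we
may assume that each of $K,L$ is $2^\omega$ or some $K_\alpha$. Suppose that
$C(K)_U$ embeds in $C(L)_U$. If $L=2^\omega$, then every separable space
embeds in $C(L)$. So let $L=K_\beta$. By (F1) and part (4), $C(K)$ almost
embeds in $C(L)$. By \ref{szlenk} and (F2), $K^{(\gamma)}\ne\emptyset$
implies $\gamma<\omega^{\beta+1}$. Hence $K=K_\alpha$ with $\alpha\le\beta$,
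and $C(K)$ embeds in $C(L)$. If the ultrapowers are isomorphic, this argument
applies in both directions and gives $K=L$.
\end{proof}

\begin{proof}[Proof of \ref{appl}(2)]
Let $k,m$ be the integers of $\omega^\omega/U$ represented by $k_n,m_n$. We
identify each with the set of its predecessors, and we may assume $m\le k$.
Let $T$ be an embedding with $\|z\|\le\|Tz\|\le C\|z\|$. Each $a<k$ gives a
unit vector $e_a$. Each $y\in(\ell_\infty^{m_n})_U$ has real coordinates
$y(b)$ for $b<m$, and $\|y\|=\max_b|y(b)|$.

By $(*)$, there are an internal set $B$ with $|B|\le\sqrt k$ and an internal
hyperreal matrix $A$, with rows $b<m$ and columns $a\in k\setminus B$, such
that
\[(Te_a)(b)=\st A(b,a),\]
where $\st$ is the standard part. Finite sums $\sum\pm e_a$ have norm $1$, so
$\sum_a|\st A(b,a)|\le C$ for each $b$. For standard $j\ge1$, call an entry
{\em $j$--large} if its modulus is at least $1/j$. Each row has at most $Cj$
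such entries, so there are at most $Cjk$ in all.

Fix a real $\varepsilon>0$. At most $\varepsilon2^{-j}k$ columns have more
than $Cj2^j/\varepsilon$ entries which are $j$--large. By countable
saturation, there is an internal set $\Delta\subseteq k\setminus B$ with
$|\Delta|\ge(1-2\varepsilon)k$ which avoids these columns for every standard
$j$. For $a\in\Delta$, the column $\st A(\cdot,a)$ belongs to the ordinary
space $c_0(m)$ on the discrete set $m$. Thus $\st A$ is an isomorphic
embedding of $c_0(\Delta)$ in $c_0(m)$, and its adjoint maps $\ell_1(m)$ onto
$\ell_1(\Delta)$. So for each $a\in\Delta$ there is a finite real linear
combination of the rows of $\st A$, restricted to $\Delta$, which is within
$1/4$ of $\delta_a$ in $\ell_1(\Delta)$.

Let $A^j$ be obtained from $A$ by keeping only the columns in $\Delta$ and
replacing the entries which are not $j$--large by $0$. Let $\Delta_j$ be the
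internal set of those $a\in\Delta$ for which some internal linear combination
of the rows of $A^j$ is within $1/2$ of $\delta_a$ in the internal $\ell_1$
norm. Choose these combinations internally, and restrict them to the columns
in $\Delta_j$. They form a square matrix which is within $1/2$ of the
identity in the $\ell_\infty$ operator norm, hence invertible. Its rank is at
most $m$, so
\[|\Delta_j|\le m.\]

Each row of $A^j$ has finitely many non-zero entries. As $j\to\infty$, its
standard part converges in $\ell_1(\Delta)$ to the corresponding row of
$\st A$. Hence each $a\in\Delta$ lies in $\Delta_j$ for all sufficiently
large standard $j$. The standard part of the normalized counting measure on
$k$ extends to a countably additive measure (Loeb \cite{Lo}). Fatou's lemma
for this measure gives
\[1-2\varepsilon\le\liminf_j\st(|\Delta_j|/k)\le\st(m/k).\]
As $\varepsilon$ was arbitrary, $\lim_Uk_n/m_n\le1$. The last assertion
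follows, since the square of $(\ell_\infty^n)_U$ is $(\ell_\infty^{2n})_U$.
\end{proof}

\begin{remark}\label{final}
\begin{enumerate}
\item In $(*)$ one cannot ask for linear maps. Let $p_n\downarrow2$. The
Mazur maps $v\mapsto\operatorname{sgn}(v)|v|^{2/p_n}$ from $\ell_2$ to
$\ell_{p_n}$ are asymptotically linear and isometric on the unit ball
(compare \cite{KO}). So they induce an isometry of
$(\ell_\infty^n(\ell_2))_U$ into $(\ell_\infty^n(\ell_{p_n}))_U$. But
$\ell_2$ embeds in no $\ell_\infty^n(\ell_{p_n})$.
\item The $c_0$--sums cannot be replaced by $\ell_2$--sums. For every
non-principal $U$ on $\omega$, the spaces $(\ell_2^n(\ell_2))_U$ and
$(\ell_2^n)_U$ are Hilbert spaces of density $\mathfrak c$. By the volume
estimate above, an isometry between them is given by a sequence of maps on no
summand.
\item Our results concern one ultrafilter. We do not know whether it is
consistent that $(c_0)_W$ and $C[0,1]_W$ are non-isomorphic for {\em every}
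non-principal ultrafilter $W$ on $\omega$.
\end{enumerate}
\end{remark}

\end{document}
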